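# Complete Synchronization in Arbitrary Ensembles of Piecewise Continuous Map Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigorous theory of synchronization is given for the Andreev–Krasichkov neuron map. The transverse multipliers of any ensemble are found in closed form, and a nonlinear synchronization criterion involving only the fast motion is proved. Arbitrarily weak coupling on any strongly connected graph synchronizes spiking neurons from almost all initial potentials, outside a set of parameters whose measure vanishes with the lower spike threshold. For long bursts the probability of synchronization tends to one in the same limit. An explicit low-amplitude periodic field synchronizes weakly coupled ensembles of any topology from every initial state.

PACS numbers: 05.45.Xt, 87.17.Nn

## I. INTRODUCTION

Maps have become a standard tool for studying neuron ensembles by the methods of nonlinear dynamics [1–3]. An early example is the piecewise continuous map of Andreev and Krasichkov [4]. They simulated small ensembles, found regions of complete synchronization, and saw these regions grow under a weak common field. They also conjectured that synchronization is governed by the fast motion.

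The available theory is of several kinds: (i) linear analysis by the master stability function [5], including bursting [6] and discontinuous [7] neurons; (ii) global theorems for continuous models with coupling above a threshold [8,9]; (iii) theorems for pulse coupling, which are global for all-to-all [10] or specially designed stochastic [11] interactions and local for general networks [12]; (iv) singular-limit theory of relaxation oscillators [13,14]. However, these results do not settle the global behaviour of discontinuous maps. Two arbitrarily close neurons can fall on opposite sides of a threshold and separate, and simulations show that linearly stable ensembles may then fail to synchronize [7,15]. To our knowledge, no global synchronization theorem is known for discontinuous map neurons with weak electrical coupling.

In this paper such theorems are proved for the model of [4], with any number of neurons and with directed, weighted connections. Theorem 1 is a local nonlinear criterion. Theorems 2 and 3, the main results, give global synchronization of spiking and bursting ensembles at arbitrarily weak coupling. Theorem 4 gives synchronization from every state by an external field. No simulations are used.

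## II. THE MODEL OF A SINGLE NEURON

The state consists of the potential $x$, the direction $d=\pm1$ and two switches $s_1,s_2\in\{0,1\}$. Put $u=x-a$, $b=(1-a)/\gamma_1$ and $c=a+b$. The map $F$ of [4] has six branches.

| Branch | Domain | Action |
|---|---|---|
| slow rise | $d=1,\ 0\le x<a-\delta_1$ | $x'=f(x)$ |
| entry | $d=1,\ a-\delta_1\le x<a$ | $u'=-u$ |
| fast rise | $d=1,\ 0\le u<b$ | $u'=\gamma_1u$ |
| fast fall | $d=-1,\ u\ge\delta_2$ | $u'=u/\gamma_2$ |
| exit | $d=-1,\ 0\le u<\delta_2,\ s_1s_2=1$ | $u'=-u$ |
| slow fall | $d=-1,\ \delta_3\le x<a$ | $x'=g(x)$ |

The discrete variables are updated initially and after each step:

- $s_1=1$ if $x\in[c,h_1]$, $s_2=1$ if $x\in[h_2,1]$, and $s_1=s_2=0$ if $x\le a$;
- $d=-1$ if $x\ge c$;
- $d=1$ if $x<\delta_3$, or if $0\le u<\delta_2$ and $s_1s_2=0$.

If coupling pushes $x$ above 1, the fast fall is used there too. The *spiking mode* is the case $h_2>1$, in which bursts never end.

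We assume $\gamma_1,\gamma_2>1$, $\delta_2<\delta_1<b$ and $\delta_3<a-\delta_1$. The slow branches are any concave $C^2$ functions on $[0,a]$ with positive derivatives such that $f(0)=g(0)=0$, $f(a)=a$, $f'(0)>1>g'(0)$, and

$$\mu=\frac{a\,\delta_2}{(a-\delta_2)\,\delta_1'}<1,\qquad \delta_1'=a-f(a-\delta_1).\tag{1}$$

In [4], $f=\alpha_1\arctan k_1x$ and $g=\alpha_2^{-1}\arctan k_2x$, with $\alpha_i=a/\arctan k_ia$. The *standard values* used there are $a=0.3$, $k_1=0.9$, $k_2=1$, $\gamma_2=1.75$, $\delta_1=0.01$ and $\delta_2=\delta_3=0.001$. They give $\delta_1'\ge f'(a)\delta_1>0.0095$ and $\mu<0.11$.

Let $\Omega$ be the set of states with $g(\delta_3)\le x\le1$ such that $u\ge\delta_2/\gamma_2$ if $x\ge a$, and $x\le a-\delta_1'$ if $x<a$ and $d=1$. It is invariant, and all orbits except the fixed points $x=0$ and $x=a$ enter it. In $\Omega$ the number of consecutive steps off the two fast branches is at most some $n_r$, independent of $\delta_2,h_1,h_2$.

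The thresholds in the rules above cut the $x$ axis into cells. Let $J\subset\Omega$ be a compact interval of states with common discrete variables. A *cylinder of order $n$* is a maximal subset of $J$ whose points visit the same cells at times $0,\dots,n$. It is an interval, and on it the $n$th iterate $F_n$ is smooth and monotone.

**Lemma 1.** *Let $w(x)=x-a$ for $x>a$, $w(x)=\delta_1'x/a$ for $x<a$, and $\omega=\min_Jw$. If $B$ exits occur in the first $n$ steps, then*

$$|F_n'|\le\mu^B/\omega,\qquad |F_n''/F_n'|\le K/\omega,\tag{2}$$

*where $K$ is independent of $h_1,h_2$ and bounded as $\delta_2\to0$. The number of cylinders of order $n$ grows subexponentially.*

*Proof.* Consider the factor $|F'(x)|\,w(x)/w(F(x))$. It equals 1 on the fast branches. It is at most 1 on the slow branches by concavity, and at the entry because there $u'\ge\delta_1'$. At the exit it is at most $\mu$. Multiplying these factors and using $w\le1$ gives the first bound. The second follows from
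$$F_n''/F_n'=\sum_{k<n}(F''/F')(x_k)\,F_k',$$
since only slow steps contribute, at most $n_r$ of them for each value of $B$.

For the count we use a standard covering argument (cf. [16]). Fix $m$, and choose $\rho$ so that any interval of length at most $\rho$ in the metric $|dx|/w$ meets at most three cylinders of order $m$ in $\Omega$. After $m$ steps each piece again has length at most $\rho$. Hence there are $O(3^{n/m})$ cylinders of order $n$, for every $m$. ∎

In particular, the isolated neuron never has a positive Lyapunov exponent in $\Omega$.

## III. EXTENSION OF THE MODEL TO COUPLED NEURONS. STABILITY OF SYNCHRONOUS MOTION

The ensemble is

$$x^j_{n+1}=F(x^j_n)+\sum_{i\ne j}e_{ji}\,(x^i_n-x^j_n)\,\Theta(x^i_n-a),\qquad j=1,\dots,N,\tag{3}$$

where $e_{ji}\ge0$ and $\Theta$ is the Heaviside function with $\Theta(0)=1$. Put $\varepsilon=\max_j\sum_ie_{ji}$ and $(Lx)^j=\sum_ie_{ji}(x^j-x^i)$. The eigenvalues $\sigma$ of $L$ lie in the disc $|\sigma-\varepsilon|\le\varepsilon$. For two symmetrically coupled neurons they are $0$ and $2\varepsilon$.

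Let $\nu\ge0$ satisfy $\nu L=0$ and $\nu\cdot\mathbf 1=1$. We use the maximum norm and write $\operatorname{osc}x=\max_jx^j-\min_jx^j$. The letter $C$ denotes constants that may change from line to line.

An orbit *synchronizes* if the discrete variables of all neurons eventually coincide and $\operatorname{osc}x_n\to0$ exponentially. The long-time synchronization indices of [4] are bounded by
$$\Delta=\limsup_{M\to\infty}\frac1M\sum_{n\le M}\operatorname{osc}x_n .$$

When all neurons are on one branch, (3) reads $x_{n+1}=T\,F(x_n)$, with $F$ applied to each component. Here $T=I-L/\gamma_1$ on the fast rise, $T=I-\gamma_2L$ on the fast fall, $T=I+L$ at the exit, and $T=I$ otherwise. After $P$ fast rising steps, $Q$ fast falling steps and $B$ exits, the multiplier of the mode $\sigma$ is therefore exactly

$$F_n'\,R(\sigma),\qquad R(\sigma)=(1-\sigma/\gamma_1)^P(1-\gamma_2\sigma)^Q(1+\sigma)^B.\tag{4}$$

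In a run of $t$ consecutive fast steps, $\gamma_1^P\gamma_2^{-Q}$ is bounded above and below. Thus $P=pt+O(1)$ and $Q=qt+O(1)$, where $p=\ln\gamma_2/\ln(\gamma_1\gamma_2)$ and $q=1-p$. The master stability function of spiking is then

$$\Lambda(\sigma)=p\ln|1-\sigma/\gamma_1|+q\ln|1-\gamma_2\sigma|.\tag{5}$$

Call a *burst* any fast motion of an isolated neuron that starts with $u\in(\delta_2,\delta_1]$, $d=1$, $s_1=s_2=0$ and ends with an exit. The following condition does not involve $f$ or $g$.

**(S)** *Zero is a simple eigenvalue of $L$. Every other eigenvalue satisfies $\Lambda(\sigma)<0$, and $|R(\sigma)|<1$ for each burst.*

**Theorem 1.** *Assume (S), and let $J\subset\Omega$ be as above. For each $v\in\mathbb R^N$, the set of $y\in J$ for which the state $y\mathbf1+v$ fails to synchronize has measure at most $C|v|$.*

This is a discontinuous counterpart of the positive-measure basin theorem of [17]. The idea that a threshold separates neurons with probability proportional to their distance appears, as a stochastic model, in [15]. The next lemma makes it rigorous for (3).

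**Lemma 2.** *Suppose that for every segment of an isolated orbit from $J$ containing $t$ fast steps, the product $\Pi$ of the matrices $T$ satisfies*

$$|\Pi v-(\nu\cdot v)\mathbf1|\le C_0e^{-\kappa t}|v|,\qquad\kappa>0.\tag{6}$$

*Let $\Sigma=\sum e^{-\kappa t}$, summed over the cylinders of all orders $n$, where $t$ counts the fast steps among the first $n$. Let $X(y)$ be a $C^1$ curve of initial states, defined on a subinterval of $J$, with $|X-y\mathbf1|\le r\omega$ and $|X'-\mathbf1|\le r$. If $r\le r_0$, then $X(y)$ synchronizes outside a set of $y$ of measure at most $Cr\omega\Sigma$. The constants $r_0$ and $C$ depend only on $C_0,\kappa,K$.*

*Proof.* While the ensemble follows one cylinder, set $Z_n=F_n^{-1}(x_n)$ componentwise. Extend $F_n$ beyond the cylinder along its tangent lines. Steps with $T=I$ leave $Z_n$ unchanged. On the other steps $F$ is affine, so $Z_{n+1}=F_n^{-1}(T\,F_n(Z_n))$. Write $o_n=\operatorname{osc}Z_n$. For small $o_n/\omega$, (2) and $T\mathbf1=\mathbf1$ give

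$$Z_{n+1}=TZ_n+O(o_n^2/\omega),\qquad \partial Z_{n+1}/\partial Z_n=T+O(o_n/\omega).\tag{7}$$

Let $t_n$ count the fast steps before time $n$. By (6) and variation of constants,
$$o_n\le2C_0r\omega e^{-\kappa t_n}+\frac C\omega{\sum_{k<n}}'e^{-\kappa(t_n-t_k)}o_k^2,$$
where the sum runs over fast and exit steps. Each value of $t_k$ occurs in it at most twice. For small $r$, induction gives $o_n\le4C_0r\omega e^{-\kappa t_n}$. Hence every component of $Z_{n+1}$ lies within $\rho_n=Cr\omega e^{-\kappa t_n}$ of $Z_n^1$.

The errors in the second formula of (7) have sum $O(r)$. The products $\Pi$ are bounded and fix $\mathbf1$. Gronwall's inequality therefore gives $dZ_n/dy=\mathbf1+O(r)$, and so $dZ_n^1/dy\ge1/2$.

First discard the $y$ within $r\omega$ of an endpoint of a cylinder of order 0. At time $n$, discard those for which $Z_n^1$ is within $\rho_n$ of an endpoint of a cylinder of order $n+1$ inside the current one. For the remaining $y$, all components of $Z_{n+1}$ lie in one cylinder of order $n+1$, and the construction continues.

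By monotonicity of $Z_n^1$, the surviving $y$ attached to one cylinder form an interval. Thus each cylinder of order $n+1$ costs measure at most $8\rho_n$, and the total loss is at most $Cr\omega\Sigma$. If $y$ is never discarded, the discrete variables always agree, and $\operatorname{osc}x_n\le o_n/\omega$ by (2). This decays exponentially because $t_n\ge n/(n_r+1)-1$. ∎

*Proof of Theorem 1.* Surround the nonzero eigenvalues by small circles that avoid $\gamma_1$ and $1/\gamma_2$ and on which $\Lambda\le-\kappa_1<0$. A fast run of length $t$ contributes at most $Ce^{-\kappa_1t}$ to $|R|$ on the circles, and hence also inside them. All long bursts therefore have $|R|\le e^{-\kappa_1t/2}$ there.

The short bursts give finitely many polynomials $R$. By (S), after shrinking the circles, every burst has $|R|\le e^{-\kappa t}$ for some $\kappa\in(0,\kappa_1)$. An orbit segment contains at most two incomplete bursts, so it has $|R|\le Ce^{-\kappa t}$. Now (6) follows from
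$$\Pi-\mathbf1\nu=\frac1{2\pi i}\oint R(z)(z-L)^{-1}dz .$$
Lemma 1 gives $\Sigma<\infty$, and Lemma 2 applies. ∎

In the spiking mode the sign of $\Lambda$ is decisive. Suppose $\Lambda(\sigma)>0$ for an eigenvalue with left eigenvector $l$. If the neurons start with $u>0$ and stay on common fast branches forever, then $\nu\cdot u_n$ is an isolated orbit, and $|l\cdot u_n|$ is comparable to $e^{n\Lambda}|l\cdot u_0|$. Since $|u_n|<b$ during rises, this forces $l\cdot u_0=0$.

**Corollary 1.** *In the spiking mode, (S) holds for all ensembles with a simple zero eigenvalue and total input weights at most $\varepsilon$ if and only if*

$$\varepsilon\le\varepsilon_*=\frac{p/\gamma_1+q\gamma_2}{p/\gamma_1^2+q\gamma_2^2}.\tag{8}$$

*Proof.* On the circle $|\sigma-\varepsilon|=\varepsilon$ one has $|1-k\sigma|^2=1-2k(1-k\varepsilon)\operatorname{Re}\sigma$ for real $k$. There $\Lambda$ is a strictly concave function of $\operatorname{Re}\sigma$ that vanishes at 0. Its slope at 0 is nonpositive exactly when (8) holds. In that case $\Lambda<0$ on the circle except at 0, and inside it by the maximum principle. Otherwise the eigenvalue $\varepsilon(1-e^{2\pi i/N})$ of a long directed ring has $\Lambda>0$. ∎

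For $\gamma_1=1.4$ and $\gamma_2=1.75$ this gives $\varepsilon_*\approx0.75$.

**Corollary 2.** *Take the standard values, $h_1<h_2$, $1.4\le\gamma_1\le1.75$ and $0<\varepsilon\le1$. Then (S) holds on every connected undirected graph with the weights $e_{ji}=\varepsilon/\deg j$ of [4].*

*Proof.* The nonzero eigenvalues lie in $(0,2]$. A fall has at most 12 steps, since $1.75^{12}>700$. A rise of $m$ steps has $\gamma_1^m\ge40$ in the first spike of a burst and $\gamma_1^m\ge400$ in later spikes. In particular $m\ge7$. As $\gamma_1\le\gamma_2$, only the peak of a spike lies in $[c,1]$, so a burst has at least two spikes. Put $A_1=|1-\sigma/\gamma_1|$ and $A_2=|1-1.75\sigma|$.

- If $\sigma\le8/7$, then $A_2\le1$, and each spike contributes at most $A_1^7\le e^{-4\sigma}<1/(1+\sigma)$ to $|R|$.
- If $8/7<\sigma\le\gamma_1$, then $A_1A_2\le(1.75-\sigma)(\sigma-4/7)<0.35$ and $A_2<2.1$. Each spike contributes less than $0.35^7\cdot2.1^5<0.03$.
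- If $\gamma_1<\sigma\le2$, then $A_2^{12}<6\cdot10^4$ and $A_1\le(2-\gamma_1)/\gamma_1\le\gamma_1^{-5/2}$. The last inequality holds because $(2-\gamma)\gamma^{3/2}$ is below 1 at $\gamma=1.4$ and decreases from there on. The first spike contributes less than 6, and each later spike less than $0.02$.

Since $1+\sigma\le3$, every burst has $|R|<1$. The bounds for later spikes also give $\Lambda<0$. ∎

This range contains all three points marked in Fig. 4 of [4]. Any loss of synchronization observed in it therefore comes from coexisting regimes or transients, since the synchronous motion is transversally stable.

## IV. SYSTEMS WITH ANY NUMBER OF ELEMENTS. GLOBAL SYNCHRONIZATION

We now start far from synchrony. Fix a strongly connected graph and weights with

$$0<\varepsilon<\min(\gamma_1-1,\ 1/\gamma_2).\tag{9}$$

As for relaxation oscillators [13], compression along the branches competes with separation at the switches. The new point is that, for most parameters, separations become exponentially rare along every orbit.

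**Theorem 2.** *Consider the spiking mode, and let $G\subset(1,\infty)$ be a compact interval of values of $\gamma_2$ satisfying (9). There are $C,\beta>0$ and, for each $\delta_2$, a set $E\subset G$ of measure at most $C\delta_2^\beta$, such that for $\gamma_2\in G\setminus E$:*

*(a) every initial state with all $x^j>a$ has $\Delta=0$;*

*(b) almost every such state synchronizes.*

*Proof.* We may assume that $\ell=\ln(1/\delta_2)$ is large. The constants in Steps 1–4 are independent of $\delta_2$ and of $\gamma_2\in G$.

*Step 1. Comparison of potentials.* Equation (3) is $u_{n+1}=A_nu_n$, where $A_n+L$ is diagonal with entries $\gamma_1$ or $1/\gamma_2$. By (9), $A_n$ is nonnegative with positive diagonal. Its row sums lie in $[1/\gamma_2,\gamma_1]$. By strong connectivity, the entries of any product of $N$ such matrices are bounded below. Hence there is $H$ with

$$\max_ju^j_n\le H\min_ju^j_n\qquad(n\ge N).\tag{10}$$

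After enlarging $H$, the same holds for the vector $\Pi\mathbf1$, for any product $\Pi$ of these matrices. Orbits are bounded, because $\max u<Hb$ when some neuron is rising, and $\max u$ decreases otherwise.

*Step 2. Order of the switches.* A rising neuron grows by a factor of at least $\gamma_1-\varepsilon>1$ per step. At a downward switch, (10) gives $\min u\ge b/H$. No upward switch can then occur for $c_1\ell$ steps, with $c_1>0$, and all neurons are falling after a bounded number of steps.

At an upward switch $\max u<H\delta_2$, so no downward switch occurs for $c_1\ell$ steps. One does occur within $C\ell$ steps, because the switched neuron has $u\ge(1/\gamma_2-\varepsilon)\delta_2$.

Call a time *uniform* if all $d^j$ agree and *mixed* otherwise. A *split* is a mixed time that follows a uniform one. After an initial transient, each mixed stretch lasts at most $C\ell$ steps, and each neuron switches at most twice in it. The following uniform stretch lasts at least $c_1\ell$ steps.

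*Step 3. Successive splits.* At uniform times $A_n$ is a multiple of $I-L/\gamma_1$ or $I-\gamma_2L$. These stochastic matrices commute and fix $\nu>0$, and their products of length $N$ are positive. Thus $\operatorname{osc}u/\min u$ decays exponentially along a uniform stretch. In particular, an orbit with finitely many splits synchronizes.

Suppose there are infinitely many splits $n_1<n_2<\dots$ after the transient, and put $\tau_k=n_{k+1}-n_k\ge c_1\ell$. By Step 2 the uniform stretch occupies at least a fixed fraction of $\tau_k$. At time $n_k$ a threshold $\vartheta_k\in\{\delta_2,b\}$ lies between $\min u$ and $\max u$. So, for some $\kappa>0$,

$$u_{n_{k+1}}=\vartheta_{k+1}\bigl(\mathbf1+O(e^{-\kappa\tau_k})\bigr).\tag{11}$$

Write $u_{n_{k+1}}=\Pi_ku_{n_k}$. Nonnegative matrices preserve bounds on relative errors. Hence, for $k\ge2$,

$$\left|\ln\frac{\vartheta_k\,\nu\cdot\Pi_k\mathbf1}{\vartheta_{k+1}}\right|\le C_1\bigl(e^{-\kappa\tau_{k-1}}+e^{-\kappa\tau_k}\bigr).\tag{12}$$

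The product $\Pi_k$ is determined by the directions at $n_k$, the length of the mixed stretch, at most $2N$ switching times, and the numbers of uniform rising and falling steps. For $\tau_k=\tau$ it belongs to a list $\mathcal L_\tau$ of at most $C\tau^{2N+2}$ formal products. This list does not depend on $\gamma_2$.

*Step 4. Exclusion of parameters.* Write $\Pi\in\mathcal L_\tau$ as $VA\Pi'$, where $A$ is the last mixed factor. Then $\nu V$ is a positive multiple of $\nu$. Let $v=\Pi'\mathbf1$, and let $D\neq0$ be the projection onto the falling neurons of $A$. All factors are nonnegative and nondecreasing in $1/\gamma_2$. Keeping only the derivative of $A$ gives
$$\frac{d\ln(\nu\cdot\Pi\mathbf1)}{d(1/\gamma_2)}\ge\frac{\nu\cdot Dv}{\nu\cdot Av}\ge\frac{\min_j\nu_j}{\gamma_1H}.$$

Let $E$ consist of the $\gamma_2\in G$ for which
$$|\ln(\vartheta\,\nu\cdot\Pi\mathbf1/\vartheta')|\le2C_1e^{-\kappa\tau/2}$$
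for some $\tau\ge c_1\ell$, $\Pi\in\mathcal L_\tau$ and $\vartheta,\vartheta'\in\{\delta_2,b\}$. Its measure is at most
$$C\sum_{\tau\ge c_1\ell}\tau^{2N+2}e^{-\kappa\tau/2}\le C\delta_2^\beta .$$
For $\gamma_2\notin E$, inequality (12) forces $e^{-\kappa\tau_k/2}<e^{-\kappa\tau_{k-1}}$, that is,

$$\tau_k>2\tau_{k-1}.\tag{13}$$

So only $O(\ln M)$ splits occur before time $M$. Each adds at most $C\ell$ to $\sum\operatorname{osc}x_n$. This proves (a).

*Step 5. Almost every orbit.* Consider a ray $u_0=\lambda v$. Fix $n_1$ and the switching pattern up to that time; there are countably many choices. Then $u_{n_1}=\lambda v'$ with $v'$ fixed.

If $\tau_k=\tau$, then (13) gives $k\le1+\log_2\tau$ and $\tau_i\le\tau$ for $i\le k$. There are thus at most $e^{C\ln^2\tau}$ possibilities for $\Pi_k\cdots\Pi_1$. For each of them, (11) confines $\ln\lambda$ to two intervals of length $Ce^{-\kappa\tau}$. The series $\sum_\tau e^{C\ln^2\tau-\kappa\tau}$ converges. By the Borel–Cantelli lemma, almost every $\lambda$ has finitely many splits. Integration over rays proves (b). ∎

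Initial states on the slow fall cannot be included. Take two neurons in the spiking mode, with standard values and $\varepsilon=0.01$. If the first is spiking and the second is on the slow fall, the second stays in $[\delta_3,a)$ forever. Indeed, $g(x)-\varepsilon x$ is increasing, $g(\delta_3)+\varepsilon(a-\delta_3)>\delta_3$, and $g(a)+\varepsilon(1-a)<a$.

The next result allows bursts to end, and it excludes no values of $\gamma_2$.

**Theorem 3.** *Assume (9). Choose the initial potentials uniformly in $(a,c)^N$, with arbitrary directions and all switches equal to zero. The probability of synchronization tends to 1 as $\delta_2\to0$, $h_1\downarrow c$ and $h_2\uparrow1$, at any relative rates. This holds for all slow branches allowed in Sec. II.*

*Proof.* We first show that the constants of Lemma 2 stay bounded in this limit. By Step 3 above, products of $t$ fast matrices $T$ satisfy (6) with some rate $2\kappa$. Each exit contributes a commuting factor of norm at most 3. Exits are at least $t_0=\ln(b/\delta_2)/\ln\gamma_2$ fast steps apart. So (6) holds with rate $\kappa$ and a fixed $C_0$ once $\delta_2$ is small.

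The cells visited in a fast run of $t$ steps are determined by the position of its starting value of $u$ relative to the points
$$\vartheta\gamma_1^{-i}\gamma_2^{\,j},\qquad0\le i,j\le t,\qquad\vartheta\in\{\delta_2,\ b,\ h_1-a,\ h_2-a\}.$$
This leaves at most $9(t+1)^2$ possibilities. The following rest, complete or not, has a bounded number of possibilities. Every run except the first and the last has at least $t_0$ steps. With $W(s)=C\sum_{t\ge s}(t+1)^2e^{-\kappa t}$, we obtain for intervals $J$ above $a$
$$\Sigma\le W(0)+W(0)^2\sum_{k\ge0}W(t_0)^k .$$
This is bounded as $\delta_2\to0$, uniformly in $J$, $h_1$ and $h_2$.

Now fix $\alpha>0$. Choose $\rho$ so that $\min u_0<\rho$ has probability less than $\alpha$. Consider first the auxiliary system in which upward switches and the setting of $s_1,s_2$ are suppressed. From $u_0\in[\rho,b)^N$, all neurons are falling by some time $m_0=m_0(\rho)$. All components then lie in an interval $[\rho',1/\rho']$ with $\rho'=\rho'(\rho)>0$.

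Each ray $u_0=\lambda v$, $|v|=1$, splits into at most $(m_0+1)^N$ intervals on which the switching pattern is constant. After $m_1$ further steps, each interval becomes a piece of a ray, which we parametrize by $y=\nu\cdot x$. It satisfies the hypotheses of Lemma 2 with
$$J=\{\rho'\le(y-a)\gamma_2^{m_1}\le1/\rho'\},\qquad r\le C(\rho)e^{-\kappa m_1}.$$
Also $dy/d\lambda\ge\omega/b$. Thus the $\lambda$ discarded by Lemma 2 have measure at most $C(\rho)e^{-\kappa m_1}$ on each ray. Fix $m_1$ so large that they have total probability less than $\alpha$.

For small $\delta_2$ we have $J\subset\Omega$, and the true system makes no upward switch in the first $m_0+m_1$ steps. During these steps, on each interval, every $u_n^j$ equals $\lambda$ times a constant that is bounded below. So the probability that some $s_1$ or $s_2$ is set is $O(h_1-c+1-h_2)$. Outside this event the two systems agree up to time $m_0+m_1$. The probability of failure therefore has upper limit at most $2\alpha$. ∎

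True bursting does occur in this limit. Let $\gamma_1<\gamma_2$ with $\ln\gamma_2/\ln\gamma_1$ irrational. There are arbitrarily small $\delta_2$ for which all falls have the same length. The logarithm of the peak value of $u$ then performs an irrational rotation modulo $\ln\gamma_1$. Both switches are eventually set, so every burst ends.

## V. THE EFFECT OF AN EXTERNAL FIELD

Add a common field $\xi_n$ to the right side of (3). We construct an analogue of a reset word for a finite automaton. It needs no limit in the parameters, no connectivity and no restriction on the initial state.

Put $\theta=\max(g'(0),1/\gamma_2)<1$. For $\eta>0$ let $\chi=2\eta/(\gamma_2-1)$, and let $x_*(\eta)$ be the fixed point of $g+\eta$. Call $\eta$ *admissible* if

$$\eta\ge\delta_2,\qquad\eta+\chi<(1-\theta)a,\qquad\delta_3+\eta+\chi<x_*(\eta).\tag{14}$$

For the standard values every $\eta\in[0.001,0.002]$ is admissible, since $\eta+\chi<0.0074$, $(1-\theta)a>0.0085$ and $x_*>0.03$. For admissible $\eta$ and $\eta'$, consider the signal

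$$3\eta,\quad\underbrace{\eta,\dots,\eta}_{M_1},\quad-\chi,\quad\underbrace{\eta',\dots,\eta'}_{M_2},\quad\underbrace{0,\dots,0}_{M_3}.\tag{15}$$

With $\eta=0.001$ its amplitude is $0.003$. The neurons evolve freely during the last $M_3$ steps, and $M_3$ is arbitrary.

**Theorem 4.** *Let $\varepsilon\le\min(\gamma_1-1,1/\gamma_2)$. There is a constant $C$, independent of $N$ and of the weights, such that the following holds for $M_1\ge CN$.*

*(a) From every initial state, at the end of the $\eta'$ block all neurons have $d=-1$, $s_1=s_2=0$ and $|x^j-x_*(\eta')|\le a\theta^{M_2}$.*

*(b) Fix $\eta$, $M_1$ and $M_3$, and repeat (15) periodically. For all but finitely many admissible $\eta'$ and all large $M_2$, every orbit converges exponentially to one synchronous periodic orbit. Neither this orbit nor the required $M_2$ depends on the weights.*

*Proof.* Let $U=\max(0,\max_ju^j)$. The coupling term of a neuron has the form $e(\bar u-u)$ with $0\le e\le\varepsilon$ and $0\le\bar u\le U$. Call a neuron *rising* if $d=1$, *held* if it is on the fast fall, and *resting* if it is on the slow fall. Since $e\le\gamma_1-1$ and $e\le1/\gamma_2\le\theta$, equation (3) gives

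$$\begin{aligned}
&\text{rising:}&&x'\ge x+\xi,\\
&\text{held:}&&\xi\le u'\le U/\gamma_2+\xi,\\
&\text{resting:}&&g(x)+\xi\le x'\le\theta a+U/\gamma_2+\xi.
\end{aligned}\tag{16}$$

On every branch $u'\le1+U/\gamma_2+3\eta$. Hence $U$ is bounded independently of the ensemble.

At the first step, a neuron on the exit branch receives $u'>-2\delta_2+3\eta\ge\delta_2$ and becomes held. While $\xi\ge\eta$, (14) and (16) show the following:

- a held neuron stays held;
- a rising neuron becomes held within $1/\eta+1$ steps;
- a resting neuron stays resting, or becomes rising or held.

Thus each neuron has at most one rising stretch.

At times with no rising neuron, $U'\le U/\gamma_2+\eta$. The fixed point of this recursion is $\gamma_2\chi/2$, so a bounded number of such steps gives $U<\gamma_2\chi$. There are at most $N$ rising stretches. Within $CN$ steps we therefore reach a state with no rising neuron and $U<\gamma_2\chi$. This situation persists, because resting neurons then have $x'<\theta a+\chi+\eta<a$.

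The potentials of the resting neurons are bounded below by the iterates of $\delta_3$ under $g+\eta$, which tend to $x_*(\eta)$. After enlarging $C$, (14) gives $g(x)>\delta_3+\chi$ for each of them.

Now apply the step $\xi=-\chi$. By (16), held neurons land in $[a-\chi,a)\subset(\delta_3,a)$, and resting neurons land in $(\delta_3,a)$. All neurons are now resting with cleared switches, and the coupling vanishes. The map $g+\eta'$ sends $[\delta_3,a)$ into itself with Lipschitz constant at most $\theta$. This proves (a).

For (b), follow an isolated neuron from $x_*(\eta')$ through the free block and on to the end of the next negative step. These $M_3+M_1+2$ steps do not involve $\eta'$. All branches are injective and $x_*$ is strictly increasing. So this finite orbit meets a threshold for only finitely many $\eta'$.

For any other $\eta'$, a small cube around $x_*(\eta')\mathbf1$ follows the same cells. Each step has Lipschitz constant at most $\sup|F'|+2$ there, whatever the weights. The next $M_2$ steps contract by $\theta^{M_2}$. For large $M_2$ the period map is therefore a contraction of the cube of radius $a\theta^{M_2}$ into itself. It preserves the diagonal, so its fixed point is synchronous and independent of the weights. By (a), every orbit enters this cube. ∎

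## VI. CONCLUSION

Complete synchronization of the map of [4], previously observed in simulations of small ensembles, has been proved for ensembles of any size. For spiking neurons it is almost global at arbitrarily weak coupling on every strongly connected graph, outside a parameter set of measure $O(\delta_2^\beta)$. The conjecture on the role of the fast motion holds in a precise sense. The slow steps contribute to (4) only a scalar factor common to all modes, and Theorems 1 and 3 hold for every admissible shape of the slow branches.

The results have limits. Theorems 1 and 4 apply at the standard values, but the smallness of $\delta_2$ needed in Theorems 2 and 3 depends on the graph and has not been checked at $\delta_2=0.001$. Condition (S) is only sufficient for bursting neurons. The field (15) is specially shaped and ten times stronger than those of [4]. The sinusoidal and logistic fields used there remain to be analysed.
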